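\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\sB}{{\mathcal B}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sS}{{\mathcal S}}
\newcommand{\hol}{{\mathcal O}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\MW}{\mathrm{MW}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\s}{\sigma}
\newcommand{\e}{\epsilon}
\newcommand{\Lam}{\Lambda}
\newcommand{\ra}{\rightarrow}

\begin{document}
\title[Numerically trivial automorphisms in families]{Numerically trivial automorphisms of elliptic surfaces: the behaviour in families}
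\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Elliptic surfaces, numerically trivial automorphisms, deformations, multiple fibres, non-K\"ahler surfaces}
\subjclass[2010]{14J50, 14J27, 32G05, 32J15}

\begin{abstract}
We study how the group $\Aut_\QQ(S)$ of numerically trivial automorphisms varies in families of elliptic surfaces. For $p_g>0$ and $\chi>0$ we find its variation in an arbitrary family. For all $p_g$ and $\chi$ we decide for which Jacobians $J$ its group of components is constant in every family with Jacobian $J$. We also compute $\Aut_\QQ(S)$ for every non-algebraic properly elliptic surface, K\"ahler or not.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This note deals with the behaviour under deformation of the group
\[
\Aut_\QQ(S)=\ker\big(\Aut(S)\ra \mathrm{GL}(H^*(S,\QQ))\big)
\]
of an elliptic surface $f\colon S\ra B$. All elliptic surfaces are compact and relatively minimal, but they need not be algebraic or K\"ahler. We write $J(S)$ for the Jacobian surface, $b$ for the genus of $B$, and $\Aut_{B,\QQ}(S)$ for the subgroup of $\Aut_\QQ(S)$ acting trivially on $B$.

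Enriques surfaces with non-trivial $\Aut_\QQ$ were found and classified in \cite{BP83}, \cite{MN84}, \cite{Muk10}, and the rational elliptic ones in \cite{DM22}. Algebraic properly elliptic surfaces are the subject of \cite{CFGLS24} and \cite{CLS24}. For $p_g>0$ and $\chi>0$, Catanese, Liu and Sch\"utt \cite{CLS24} embedded $\Aut_\QQ(S)$ in the torsion of the Mordell--Weil group $\MW(J(S))$, and they produced large groups by logarithmic transformations at singular fibres.

The main theorem of Catanese and Sch\"utt \cite[Theorem 1.1]{CS26} states that $\Aut_\QQ(S_t)=\Aut_{B,\QQ}(S_t)$ is constant in a connected family of K\"ahler elliptic surfaces with $p_g>0$, $\chi>0$ and fixed Jacobian. They ask whether either group remains constant when $p_g=0$, and they leave the non-K\"ahler properly elliptic surfaces open.

We show that the deciding factor is the shape of the multiple fibres. Let $\nu(S)$ be the total number of irreducible components of the multiple fibres. An automorphism over $B$ multiplies the holomorphic $1$-forms of the smooth fibres by a root of unity, its {\bf linear part}. Let $\mu(S)\subset\CC^*$ be the group of linear parts of $\Aut_{B,\QQ}(S)$. For a section $P$ of $J(S)$, let $c_v(P)$ be its class in the component group $\Phi_v$ of the fibre over $v\in B$. Finally, $\pi_0$ denotes the group of connected components.

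\begin{thm}\label{main}
Let $S_t$, $t\in T$, be a smooth family of elliptic surfaces with connected base. The Jacobians $J(S_t)$ may vary.
\begin{enumerate}
\item If $p_g>0$, $\chi>0$ and $\nu(S_t)$ is constant, then $\Aut_\QQ(S_t)=\Aut_{B,\QQ}(S_t)$ is independent of $t$.
\item If $p_g>0$ and $\chi>0$, then, with no assumption on $\nu$, for all $t$ near a given point $0\in T$,
\[
\Aut_\QQ(S_t)\cong\{P\in\Aut_\QQ(S_0)\subset \MW(J(S_0))_\tor \mid c_v(P)=0\ \ \forall v\in\Sigma_t\}.
\]
Here $\Sigma_t$ indexes the multiple fibres of $S_0$ which split into several singular fibres of $S_t$.
\item For arbitrary $p_g$ and $\chi$, if $\nu(S_t)$ and $\mu(J(S_t))$ are constant, then $\pi_0\Aut_{B,\QQ}(S_t)$ is independent of $t$. The condition on $\mu$ is automatic if $p_g>0$, if the surfaces are not K\"ahler, or if the Jacobian is fixed.
\end{enumerate}
\end{thm}

The next theorem settles the case of a fixed Jacobian, and so answers the question of \cite{CS26} for both groups. As in \cite{MP86}, $X_{321}$ and $X_{222}$ are the extremal rational elliptic surfaces with singular fibres $\mathrm{III}^*,\I_2,\I_1$ and $\I_2^*,\I_2,\I_2$ respectively.

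\begin{thm}\label{fixedJ}
Let $J\ra B$ be an elliptic surface with a section, and consider the conditions:
\begin{enumerate}
\item[(a)] $\chi(J)>0$, there is no additive fibre, and $\MW(J)_\tor\neq0$;
\item[(b)] $J$ is $X_{321}$ or $X_{222}$;
\item[(c)] $\Aut_\QQ(J)$ acts non-trivially on $B$.
\end{enumerate}
Then the following hold for connected families $S_t$ with Jacobian $J$.
\begin{enumerate}
\item $\pi_0\Aut_{B,\QQ}(S_t)$ is constant in every family if and only if neither {\rm (a)} nor {\rm (b)} holds.
\item $\pi_0\Aut_\QQ(S_t)$ is constant in every family with constant $\nu$ if and only if {\rm (c)} does not hold.
\item $\pi_0\Aut_\QQ(S_t)$ is constant in every family if and only if none of {\rm (a)}, {\rm (b)}, {\rm (c)} holds.
\end{enumerate}
Whenever constancy fails, it fails in a family of K\"ahler properly elliptic surfaces.
\end{thm}

Condition (c) holds if $\chi=0$ and $b\leq1$. Otherwise it holds only for certain rational surfaces, which are among those classified in \cite{DM22}.

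Condition (a) is compatible with $p_g>0$: take a general elliptic K3 surface with a section of order $2$. Hence \cite[Theorem 1.1]{CS26} is false if read literally, and it needs a hypothesis on the multiple fibres. Its proof tacitly assumes that translation by a torsion section depends continuously on $t$. In \cite{CS26} the theorem is applied only to families whose multiple fibres do not move, and these are covered by Theorem \ref{main}(1).

Section 2 collects the facts on Jacobians that we need. In Sections 3 and 4 we compute the groups of a single surface. If the monodromy of $f$ is trivial, with fibre $E=\CC/\Lam$, the answer involves the local invariants $\xi_v\in\Lam_\QQ/\Lam$ of the multiple fibres and an Euler class $\theta\in\Lam_\QQ$. The latter vanishes exactly when $S$ is K\"ahler.

\begin{thm}\label{formula}
Let $f\colon S\ra B$ be an elliptic surface, and let $m_v\geq1$ be the multiplicity of the fibre over $v$.
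\begin{enumerate}
\item If the monodromy is non-trivial, then $\Aut_{B,\QQ}(S)\cong N(S)\rtimes\mu(S)$, where
\[
N(S):=\{P\in\MW(J(S))_\tor\mid m_v\,c_v(P)=0\ \ \forall v\in B\}.
\]
If moreover $p_g>0$, then $\Aut_\QQ(S)=N(S)$.
\item If the monodromy is trivial, in particular if $S$ is not K\"ahler, then $\Aut_{B,\QQ}(S)=E$. If moreover $S$ is properly elliptic, then $\Aut_\QQ(S)/E$ is the finite group of those $g\in\Aut^0(B)$ such that $\xi_{g(v)}=\xi_v$ for all $v$ and, when $b=1$,
\begin{equation}\label{cong}
\frac{\theta}{\mathrm{ord}(g)}\equiv\sum_{v\in B/\langle g\rangle}\xi_v \pmod \Lam .
\end{equation}
In particular $\Aut_\QQ(S)=E$ for $b\geq2$.
\end{enumerate}
\end{thm}

This covers every non-algebraic properly elliptic surface. Part (1) turns the inclusion of \cite{CLS24} and \cite[Theorem 1.2]{CS26} into an equality. Part (2) lowers the index bound $6$ of \cite[Theorem 1.3(2)]{CS26} to $1$; for algebraic $S$ another description of the group is in \cite{CFGLS24}. For $p_g=0$ the factor $\mu(S)$ is found in \S\ref{ss:pg0}. We give no closed formula for the image of $\Aut_\QQ(S)$ in $\Aut(B)$ when $p_g=0$, the monodromy is non-trivial and (c) holds; it is not needed for the theorems above.

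Theorem \ref{main} is proved in Section 5 and Theorem \ref{fixedJ} in Section 6. In the last section we deduce that every finite abelian group with two generators is of the form $\Aut_\QQ(S)$.

\section{The Jacobian and the components of the fibres}

\subsection{Notation and standard facts}\label{ss:facts}
Let $f\colon S\ra B$ be an elliptic surface with Jacobian $J$, and let $F_v$, $J_v$ be the fibres over $v$. Let $B^*$ be the set of regular values and $F$ a smooth fibre. The group $\Pi=\pi_1(B^*)$ acts on $\Lam=H_1(F,\ZZ)$ by {\bf monodromy}, preserving the intersection form $\langle\ ,\ \rangle$, and $\MW(J)_\tor=(\Lam_\QQ/\Lam)^\Pi$. We use the following facts, for which see \cite{Kod63}, \cite[Ch.\ V]{BPV}, \cite[Ch.\ I]{FM94} and \cite[Ch.\ V]{CD89}.

\smallskip
(F1) Either $F_v$ has type ${}_m\I_k$ ($m\geq1$, $k\geq0$) and $J_v$ has type $\I_k$, or both have the same additive type and $m_v=1$. The surfaces $S$ and $J$ have the same invariants $\chi$, $p_g$ and the same sheaves $\sL:=R^1f_*\hol_S$ and $R^1f_*\QQ$. The latter is the direct image of its restriction to $B^*$. One has $\deg\sL=-\chi$, $h^1(\sL)=p_g$ and $e(S)=12\chi$.

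(F2) Near $F_v$, the surface $S$ is the minimal model of a $J$-torsor over the field $K_v$ of meromorphic germs at $v$. Its class $\xi_v\in H^1(K_v,J)$ has order $m_v$. If $J_v$ is smooth, then $H^1(K_v,J)=\Lam_\QQ/\Lam$, and $S$ is locally the quotient of the pull back of $J$ under $z=s^{m_v}$ by
\[
(s,x)\mapsto(e^{2\pi i/m_v}s,\ x+\xi_v).
\]

(F3) Bimeromorphic automorphisms over an open subset of $B$ are biholomorphic. Those with linear part $1$ are the translations by sections of $J$. A germ of section $P$ has $c_v(P)=0$ if and only if $P=\exp(x)$ with $x\in\sL_v$. The kernel of $\exp$ on $\sL_v$ is $H^1(J_v,\ZZ)$.

(F4) If the monodromy is trivial, then $\chi=0$ and $J=B\times E$. Otherwise $H^0(\sL)=0$, $\Lam^\Pi=0$, $b_1(S)=2b$, and $\MW(J)$ is finitely generated; moreover $p_g=\chi+b-1$. The surface $S$ is K\"ahler if and only if $b_1(S)$ is even \cite{Miy74}, and a K\"ahler surface with $p_g=0$ is projective.

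(F5) Let $X_v$ be the inverse image of a small disc $D_v$ around $v$. Then $\pi_1(X_v)$ is abelian, and $\Lam\ra\pi_1(X_v)$ has cokernel $\ZZ/m_v$. Its kernel $V_v$ is $0$ for ${}_m\I_0$ and is $\Lam$ for an additive fibre. For ${}_m\I_k$ with $k\geq1$ it is spanned by the primitive vanishing cycle $\delta_v$, and the local monodromy is $x\mapsto x\pm k\langle x,\delta_v\rangle\delta_v$.

\subsection{A criterion for numerical triviality}
Put $W:=H^1(B,R^1f_*\QQ)$. We say that an automorphism {\bf preserves the components} if it maps each component of each reducible fibre to itself.

\begin{lem}\label{leray}
(i) Every $\s\in\Aut_\QQ(S)$ permutes the fibres, preserves the components, and acts trivially on $H^1(B,\QQ)$ and $W$. In particular it acts on $B$ through $\Aut^0(B)$.

(ii) Let $\s\in\Aut(S)$ have finite order and permute the fibres. If it preserves the components and acts trivially on $H^*(B,\QQ)$ and $H^*(B,R^1f_*\QQ)$, then $\s\in\Aut_\QQ(S)$.
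\end{lem}

\begin{proof}
(i) We have $\s(F)\cdot F=0$, and the components of reducible fibres have negative self-intersection. The terms $H^1(B,\QQ)$ and $W$ survive in the Leray spectral sequence, since $B$ is a curve.

(ii) Integration over the fibres is a surjection $R^2f_*\QQ\ra\QQ_B$ whose kernel is supported at the reducible fibres. So $\s$ is unipotent on every term of the Leray spectral sequence, hence on $H^*(S,\QQ)$. A unipotent map of finite order is the identity.
\end{proof}

\subsection{Translations and multiple fibres}

\begin{lem}\label{shift}
Let $P$ be a section of $J$ near $v$. Translation by $P$ preserves the components of $F_v$ if and only if $m_vc_v(P)=0$. If $P$ is a torsion section, viewed in $\Lam_\QQ/\Lam$, then $c_v(P)=0$ if and only if $\langle P,V_v\rangle=0$ in $\QQ/\ZZ$.
\end{lem}

\begin{proof}
Let $m_v=1$, so that $S\cong J$ near $F_v$. If $c_v(P)\neq0$, the zero component is moved. If $c_v(P)=0$, then $P=\exp(x)$, and the translations by $\exp(rx)$, $0\leq r\leq1$, give an isotopy to the identity.

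Let $F_v$ have type ${}_m\I_k$ with $k\geq1$. Choose the coordinate $z$ so that $J=\CC^*/z^{k\ZZ}$ over the punctured disc. Then $P$ is given by $z^cu(z)$, where $u$ is a unit and $c$ represents $c_v(P)\in\ZZ/k$. The normalized pull back of $X_v$ under $z=s^m$ is an unramified cyclic covering of $X_v$. It is the minimal model of $\CC^*/s^{mk\ZZ}$. The components of its central fibre are indexed by $\ZZ/mk$, and those of $F_v$ by the quotient $\ZZ/k$. Translation by $s^{mc}u(s^m)$ shifts the index by $mc$. This proves the first assertion.

If $P$ is torsion, then $u$ is a root of unity and $\langle P,\delta_v\rangle=\pm c/k$. At an additive fibre $\exp$ is injective by (F3), so a torsion section with $c_v(P)=0$ vanishes. For ${}_m\I_0$ all the conditions are empty.
\end{proof}

\section{Elliptic surfaces with non-trivial monodromy}

In this section the monodromy is non-trivial. Thus $S$ is K\"ahler, and $H^0(B,R^1f_*\QQ)$ vanishes, as does its dual $H^2(B,R^1f_*\QQ)$.

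\subsection{The action on the base}
An automorphism $\s$ permuting the fibres induces an automorphism $J(\s)$ of $J$. It preserves the zero section and has the same action on $B$ and on $R^1f_*\QQ$. For $\chi>0$ the next lemma is contained in \cite[\S3]{CS26}; we include a short proof.

\begin{lem}\label{base}
If $\s\in\Aut_\QQ(S)$, then $J(\s)\in\Aut_\QQ(J)$. If $p_g>0$, then $\s$ acts trivially on $B$.
\end{lem}

\begin{proof}
We first check that $J(\s)$ preserves the components. Near a reducible non-multiple fibre, identify $S$ with $J$. Then $J(\s)$ differs from $\s$ by the translation by a section which meets the zero component, so Lemma \ref{shift} applies. At a fibre ${}_m\I_k$ with $k\geq3$, the map $\s$ is trivial on $H^1(F_v,\QQ)=H^1(J_v,\QQ)$. So $J(\s)$ preserves the orientation of the cycle $J_v$ and its zero component, hence all components. For $k=2$ the zero component suffices.

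Thus $J(\s)$ is trivial on the span of the zero section and the fibre components in $H^2(J,\QQ)$. This span is non-degenerate, and its orthogonal complement is naturally isomorphic to $W$. Also $H^1(J,\QQ)=H^1(B,\QQ)$. Lemma \ref{leray}(i) and Poincar\'e duality give the first assertion.

Let $p_g>0$. The case $b\geq2$ is clear. If $b=1$, then $e(S)=12p_g>0$. By the Lefschetz formula $\s$ has a fixed point, so the translation it induces on $B$ is trivial. If $b=0$ and $p_g\geq2$, a coordinate on $B$ is the ratio of two holomorphic $2$-forms, and these are invariant. If $b=0$ and $p_g=1$, then $J$ is a K3 surface and $J(\s)=\id$ by the Torelli theorem \cite{BR75}.
\end{proof}

In particular $\mu(S)\subset\mu(J)$. Applying the lemma to $J$ itself, we see that multiplication by any $\e\in\mu(J)$ is numerically trivial on $J$.

\subsection{Proof of Theorem \ref{formula}(1)}\label{ss:pf}
The group $\Aut_B(S)$ of automorphisms over $B$ contains $\MW(J)$ with finite index, so it is countable. We claim that $\Aut_{B,\QQ}(S)$ is finite. If $p_g>0$, then $\Aut^0(S)\subset\Aut_B(S)$ by Lemma \ref{base}, so $\Aut^0(S)$ is trivial; and $\Aut_\QQ(S)/\Aut^0(S)$ is finite by \cite{Fuj78}, \cite{Lie78}. If $p_g=0$, then $S$ is projective, and $\Aut_{B,\QQ}(S)$ is a countable Zariski closed subgroup of the algebraic group $\Aut_\QQ(S)$. This proves the claim.

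By Lemmas \ref{leray} and \ref{shift}, the numerically trivial translations are now exactly the elements of $N(S)$. If the linear part $\e$ of $\s\in\Aut_B(S)$ has order $n\geq2$, then $\s$ has a fixed point on each smooth fibre, so $\s^n=\id$. Since $\mu(S)$ is cyclic, we get $\Aut_{B,\QQ}(S)\cong N(S)\rtimes\mu(S)$, with $\mu(S)$ acting by multiplication.

For $\e\neq1$ the endomorphism $\s^*-1$ of the sheaf $R^1f_*\QQ$ is invertible. If $\s$ is numerically trivial, this forces $W=0$. Then $H^2(J,\QQ)$ is spanned by the zero section and the fibre components. Hence
\begin{equation}\label{W0}
\mu(S)\neq1\ \Longrightarrow\ W=0\ \Longrightarrow\ p_g=0 .
\end{equation}
Together with Lemma \ref{base}, this gives $\Aut_\QQ(S)=N(S)$ for $p_g>0$. \qed

\subsection{The case $p_g=0$}\label{ss:pg0}

\begin{lem}\label{linear}
Let $1\neq\e\in\mu(J)$.
\begin{enumerate}
\item[(i)] If $J$ has a fibre $\I_k$ with $k\geq1$, then $\e=-1$ and $k\leq2$.
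\item[(ii)] Let $\s\in\Aut_B(S)$ have linear part $-1$. There is a $\s$-invariant effective horizontal divisor $H$ with $x+\s(x)\sim H|_F$ for all points $x$ of all smooth fibres $F$. Each multiple fibre has the form $2F'$ with $H\cdot F'=1$.
\item[(iii)] An element of $\Aut_B(S)$ with linear part $\e$ is numerically trivial if and only if it preserves the components of the non-multiple fibres.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{W0} applied to $J$, we have $W=0$ and $S$ is projective.

(i) The $j$-invariant is not constant, so $\e=-1$. It must act trivially on $\Phi_v=\ZZ/k$.

(ii) The generic fibre of $S/\s\ra B$ is a conic, which has a rational point by Tsen's theorem. Let $H$ be the closure of its pull back, so that $H\cdot F=2$.

(iii) By (i) and (ii), a reducible multiple fibre has type ${}_2\I_2$, and $H$ meets just one of its two components. So both are preserved. Now apply Lemma \ref{leray}.
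\end{proof}

If $p_g=\chi=0$, then $b=1$ and $R^1f_*\QQ$ is a local system on a torus. Its Euler characteristic is zero, so $W=0$ and $\mu(S)$ consists of all linear parts of $\Aut_B(S)$.

If $p_g=0$ and $\chi>0$, then $J$ is rational. Its Tate--Shafarevich group vanishes, so a $J$-torsor over $\CC(B)$ is determined by its local classes $\xi_v$ \cite[Ch.\ V, \S4]{CD89}. For $1\neq\e\in\mu(J)$ put $A:=\ker(1-\e)\subset\Lam_\QQ/\Lam$. The group $H^1(K_v,A)$ is the group of coinvariants of the local monodromy on $A$, so it maps onto the coinvariants $A_\Pi$.

\begin{prop}\label{mu}
Let $J$ be rational and $1\neq\e\in\mu(J)$. Then $\e\in\mu(S)$ if and only if the classes $\xi_v$ of the multiple fibres lift to classes $\eta_v\in H^1(K_v,A)$ with $\sum\eta_v=0$ in $A_\Pi$.
\end{prop}

\begin{proof}
An automorphism $\s\in\Aut_B(S)$ with linear part $\e$ amounts to a reduction of the generic fibre to an $A$-torsor, namely its fixed locus. Let $\eta\in H^1(B^*,A)$ be the class of this torsor.

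Near a non-multiple fibre write $\s(x)=\e x+Q$. If $\s$ preserves the components, then $Q=\exp(y)$, and $\exp(y/(1-\e))$ is a fixed section; so $\eta_v=0$. Conversely, if there is a fixed local section, taking it as origin gives $\s(x)=\e x$, which preserves the components.

By Lemma \ref{linear}(iii), $\e\in\mu(S)$ if and only if some $\eta$ vanishes at the non-multiple fibres and lifts $\xi_v$ at the multiple ones. We conclude by the exact sequence
\[
H^1(B^*,A)\ra\bigoplus_{v\notin B^*}H^1(K_v,A)\ra H^2_c(B^*,A)=A_\Pi. \qedhere
\]
\end{proof}

\section{Trivial monodromy and the non-K\"ahler case}

Now let $J=B\times E$ with $E=\CC/\Lam$. Then $E$ acts on $S$ with quotient $B$.

\subsection{The Euler class}
Choose a non-empty finite set of points $v\in B$ containing the critical values. Over the complement $B^\circ$ of small open discs $D_v$, the principal $E$-bundle $S$ has a continuous section. Its restriction to $\partial D_v$ has a class $\theta_v\in H_1(X_v,\QQ)=\Lam_\QQ$, and $\theta_v\equiv\xi_v$ modulo $\Lam$ by (F2). Changing the section changes the $\theta_v$ by elements of $\Lam$ with sum zero. So the {\bf Euler class} $\theta(S):=\sum\theta_v$ is well defined.

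The space $H_1(S,\QQ)$ is the quotient of $H_1(B^\circ,\QQ)\oplus\Lam_\QQ$ by the relations $[\partial D_v]=\theta_v$. Hence there is an exact sequence
\begin{equation}\label{H1}
0\ra\Lam_\QQ/\QQ\theta\ra H_1(S,\QQ)\ra H_1(B,\QQ)\ra0 .
\end{equation}
In particular $S$ is K\"ahler if and only if $\theta=0$.

Let $\sE$ be the sheaf of holomorphic maps from $B$ to $E$. By (F2), two surfaces with the same $\xi_v$ are twists of each other by a class in the middle term of
\[
H^1(B,\hol_B)\ra H^1(B,\sE)\ra H^2(B,\Lam)=\Lam\ra0 .
\]
The image of this class in $\Lam$ is, up to sign, the difference of the Euler classes. So two surfaces with the same $\xi_v$ and $\theta$ differ by a twist coming from $H^1(B,\hol_B)$. Moreover, all data with $\theta\equiv\sum\xi_v$ occur, by logarithmic transformations of $B\times E$ followed by a twist.

\subsection{Proof of Theorem \ref{formula}(2)}
Let $\s\in\Aut_\QQ(S)$ induce $g\in\Aut^0(B)$. There is a root of unity $\lambda$ with $\s(x+w)=\s(x)+\lambda w$ for all $w\in E$. By \eqref{H1}, $\lambda$ acts trivially on a non-zero quotient of $\Lam_\QQ$, so $\lambda=1$. Thus $\s$ commutes with $E$, and $\xi_{g(v)}=\xi_v$.

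If $g=\id$, then $\s$ is the translation by a holomorphic map $\phi\colon B\ra E$. It acts on $H_1(S,\QQ)$ by $x\mapsto x+\phi_*f_*x$. Hence $\phi_*H_1(B,\QQ)\subset\QQ\theta$. A non-constant map of curves is surjective on rational homology, so $\phi$ is constant. This proves $\Aut_{B,\QQ}(S)=E$ and settles the case $b\geq2$.

Let $S$ be properly elliptic with $b\leq1$. By the canonical bundle formula there are at least $3-2b$ multiple fibres. So the $g\in\Aut^0(B)$ preserving $(\xi_v)$ form a finite group. Take such a $g$, of order $n$. We claim that $g$ lifts to $\Aut_\QQ(S)$ if and only if it has a lift $\s$ which commutes with $E$ and satisfies $\s^n=\id$. Indeed, such a lift is numerically trivial by Lemma \ref{leray}(ii). Conversely, a numerically trivial lift has $\s^n\in E$, and we can correct it by an element of the divisible group $E$.

If $b=0$, then $S$ and $g^*S$ have the same invariants and $H^1(\hol_B)=0$. So $g$ has a lift $\s$ commuting with $E$. Every map $\PP^1\ra E$ is constant, so $\s^n\in E$, and we correct $\s$ as before.

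If $b=1$, a lift as in the claim exists if and only if $S$ is the pull back of a surface $S_1$ with Jacobian $B_1\times E$, where $B_1=B/\langle g\rangle$. In that case $\theta(S)=n\theta(S_1)$, which gives \eqref{cong}. Conversely, if \eqref{cong} holds, choose $S_1$ with invariants $\xi_v$ and $\theta/n$. Its pull back differs from $S$ by a twist coming from $H^1(\hol_B)$. Since $H^1(\hol_{B_1})\ra H^1(\hol_B)$ is bijective, a suitable twist of $S_1$ pulls back to $S$. \qed

\section{Families of elliptic surfaces}

A {\bf family of elliptic surfaces} consists of holomorphic maps $\sS\ra\sB\ra T$ of complex manifolds such that $\sS\ra T$ and $\sB\ra T$ are proper submersions and each $f_t\colon S_t\ra B_t$ is an elliptic surface. Every smooth family of minimal properly elliptic surfaces is of this form, by means of the relative pluricanonical map \cite[Ch.\ I, \S7]{FM94}.

\subsection{Splitting of fibres}
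Fix $0\in T$ and small disjoint closed discs $D_v$ around the critical values of $f_0$. Shrink $T$ to a ball and trivialize $\sB$ differentiably, so that the critical values of every $f_t$ lie inside these discs. Ehresmann's theorem identifies $f_t^{-1}(D_v)$ with $X_v=f_0^{-1}(D_v)$, compatibly with an identification of the torus bundles over the complement $B^\circ$ of the open discs.

\begin{lem}\label{split}
Let $w$ run over the critical values of $f_t$ in $D_v$, joined by disjoint paths to a point of $\partial D_v$.
\begin{enumerate}
\item[(i)] If $m_v=1$, then all $m_w=1$ and $V_v=\sum V_w$.
\item[(ii)] If $F_v$ has type ${}_m\I_k$ with $m\geq2$, then the $F_w$ have types ${}_m\I_{k_0},\I_{k_1},\dots,\I_{k_r}$, where $r\geq0$, $k_1,\dots,k_r\geq1$ and $\sum k_i=k$. Each non-zero $V_w$ equals $V_v$.
\end{enumerate}
\end{lem}

\begin{proof}
By van Kampen's theorem, $\pi_1(X_v)$ is the push-out of the maps $\Lam\ra\pi_1(X_w)$. Killing the image of $\Lam$ shows that $\ZZ/m_v$ is the free product of the groups $\ZZ/m_w$. So at most one $m_w$ exceeds $1$, and $m_v=\prod m_w$. In case (i) the push-out is $\Lam/\sum V_w$. In case (ii), $V_w\subset V_v$ are primitive subgroups of rank at most $1$, so no $F_w$ is additive. Comparing Euler numbers gives $\sum k_i=k$.
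\end{proof}

In case (ii) we say that $F_v$ {\bf splits} in $S_t$ if $r\geq1$. A fibre ${}_m\I_k$ has $\max(k,1)$ components. So $\nu(S_t)=\nu(S_0)$ if and only if no reducible multiple fibre splits.

Observe also that the monodromy is trivial for all $t$ or for none. Indeed, $\chi$ is constant, and for $\chi=0$ the monodromy is that of the torus bundle over $B^\circ$. In the next two subsections we assume that it is non-trivial.

\subsection{The translations}

\begin{prop}\label{jump}
For $t$ near $0$, let $\Sigma_t$ index the multiple fibres of $S_0$ which split in $S_t$. Then, inside $\Lam_\QQ/\Lam$,
\[
N(S_t)=\{P\in N(S_0)\mid c_v(P)=0\ \ \forall v\in\Sigma_t\}.
\]
\end{prop}

\begin{proof}
By Lemma \ref{shift}, $N(S_t)$ consists of the $\pi_1(B^\circ)$-invariant elements $P\in\Lam_\QQ/\Lam$ which satisfy two conditions at each critical value $w$ of $f_t$: the local monodromy fixes $P$, and $m_w\langle P,V_w\rangle=0$. By (F5), the equation $\langle P,V_w\rangle=0$ implies both conditions. So it is equivalent to them if $m_w=1$.

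We compare the conditions in each disc $D_v$, using Lemma \ref{split}. If $m_v=1$, they amount to $\langle P,V_v\rangle=0$ for both $S_t$ and $S_0$. If $F_v$ is multiple and does not split, they are identical for $S_t$ and $S_0$. If it splits, the conditions for $S_t$ amount to $\langle P,V_v\rangle=0$, because of the non-multiple fibre $\I_{k_1}$. This is equivalent to the conditions for $S_0$ together with $c_v(P)=0$.
\end{proof}

\subsection{The linear parts}

\begin{prop}\label{openclosed}
Assume that $\nu(S_t)$ is constant and that $1\neq\e\in\mu(J(S_t))$ for all $t$. Then $\{t\in T\mid\e\in\mu(S_t)\}$ is open and closed.
\end{prop}

\begin{proof}
By \eqref{W0} we have $p_g(S_t)=0$. For openness, let $\s\in\Aut_{B,\QQ}(S_0)$ have linear part $\e$.

\smallskip
{\bf Step 1: local extension.} We claim that each $v\in B_0$ has a neighbourhood $U\subset\sB$, a product of a disc and a ball in $T$, with the following property. There are automorphisms $\s_{U,t}$ of $S_t$ over $U\cap B_t$ which have linear part $\e$, preserve the components, depend continuously on $t$ over the regular values, and satisfy $\s_{U,0}=\s$. We shrink $U$ freely and distinguish three cases.

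\emph{The fibre $F_v$ is not multiple.} Choose sections $a,a'$ of $\sS\ra\sB$ over $U$ with $a'=\s\circ a$ for $t=0$. They exist because the map is a submersion at the smooth points of simple components. The points $a(v)$ and $a'(v)$ are joined by a path in $F_v$ along which the map is a submersion. Hence $a(u)$ and $a'(u)$ lie on the same fibre component for all $u\in U$. Take $a$ as origin and set $\s_{U,t}(x)=\e x+a'$. Both multiplication by $\e$ and this translation preserve the components.

\emph{The fibre $F_v$ has type ${}_m\I_0$, $m\geq2$.} By Lemma \ref{split}, each $f_t$ has exactly one critical value in $U$, with a fibre of the same type. So the set $U^*$ of regular values deformation retracts onto $U^*\cap B_0$. Take a small disc $H_0\subset S_0$ transversal to the support of $F_v$. Extend $H_0$ and $\s(H_0)$ to smooth local hypersurfaces $H,H'\subset\sS$, finite of degree $m$ over $U$.

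For $u\in U^*$, consider the automorphisms $x\mapsto\e x+\beta$ of the fibre which take the divisor class of $H$ to that of $H'$. They are given by $m\beta=h'-\e h$, where $h,h'$ are the sums of the points of $H,H'$. So they form a finite unramified covering of $U^*$. Over $U^*\cap B_0$ this covering has the section $\s$, which therefore extends to $U^*$. For fixed $t$, after the base change of (F2) the fibration is smooth and $h,h'$ are holomorphic on the whole disc. Hence so is $\beta$, and the automorphism extends across the multiple fibre. There are no reducible fibres to consider.

\emph{The fibre $F_v$ has type ${}_m\I_k$, $m\geq2$, $k\geq1$.} By Lemma \ref{linear} we have $\e=-1$, $m=2$ and $k\leq2$. Moreover, near $F_v$ we have $x+\s(x)\sim H_0|_F$ for a disc $H_0$ transversal to the support of $F_v$. Extend $H_0$ to a local hypersurface $H$, finite of degree $2$ over $U$, and define $\s_{U,t}$ by $x+\s_{U,t}(x)\sim H|_F$. This map is bimeromorphic, hence biholomorphic. As $\nu$ is constant, a reducible fibre over $U$ must have type ${}_2\I_2$. The invariant curve $H\cap S_t$ meets just one of its components, so both are preserved.

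\smallskip
{\bf Step 2: gluing.} Cover $B_0$ by finitely many open sets $U_i$, each relatively compact in such a neighbourhood, so that no critical value of $f_0$ lies in the closure of two of them. They cover $B_t$ for $t$ near $0$. On the overlaps, $\s_{U_i,t}\s_{U_j,t}^{-1}$ is a translation which tends uniformly to the identity as $t\ra0$. So it equals $\exp(x_{ij})$ for a unique small section $x_{ij}$ of $\sL_t=R^1f_{t*}\hol_{S_t}$. By smallness the $x_{ij}$ form a cocycle.

Since $h^1(\sL_t)=p_g=0$, we can write $x_{ij}=x_j-x_i$. The maps $\exp(x_i)\circ\s_{U_i,t}$ then glue to an automorphism of $S_t$ with linear part $\e$. It preserves the components by Lemma \ref{shift}, so it is numerically trivial by Lemma \ref{linear}(iii). This proves openness.

\smallskip
{\bf Step 3: closedness.} We adapt the specialization argument of Burns and Rapoport \cite{BR75}. Let $t_n\ra0$, and let $\s_n\in\Aut_{B,\QQ}(S_{t_n})$ have linear part $\e$. If $f_0$ has a section, then $S_0=J(S_0)$ and there is nothing to prove. So assume that it has none.

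By \cite{KS60} there are K\"ahler forms $\omega_t$ on $S_t$ depending continuously on $t$ near $0$. The graph of $\s_n$ is rationally homologous to the diagonal, so these graphs have bounded volume. By Bishop's theorem \cite{Bis64}, a subsequence converges to an effective cycle $\Gamma$ on $S_0\times S_0$. It is supported in $S_0\times_{B_0}S_0$ and is rationally homologous to the diagonal.

The components of $\Gamma$ which do not dominate $B_0$ are products $C\times C'$ of fibre components. The others cut out a curve of total bidegree $(1,1)$ on a general $F\times F$. A component of bidegree $(1,0)$ or $(0,1)$ would project onto a section of $f_0$. So there is just one dominating component, of multiplicity one, and by (F3) it is the graph of some $\s\in\Aut_B(S_0)$. Write
\[
\Gamma=\Gamma_\s+\sum n_i\,C_i\times C_i',\qquad n_i>0 .
\]
Applying this correspondence to $\omega=[\omega_0]$ gives $\omega=\s_*\omega+Z$, where $Z=\sum n_i(\omega\cdot C_i)C_i'$. Hence
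\[
0=\omega^2-(\s_*\omega)^2=Z\cdot(\omega+\s_*\omega).
\]
As $\omega+\s_*\omega$ is a K\"ahler class, the sum is empty and $\Gamma=\Gamma_\s$. So $\s$ is numerically trivial. It is the uniform limit of the subsequence, so its linear part is $\e$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Part (2) follows from Theorem \ref{formula}(1) and Proposition \ref{jump}. If $\nu$ is constant, only irreducible multiple fibres can split, and for these $\Phi_v=0$. So $N(S_t)$ is locally constant, which gives (1).

For (3), if the monodromy is trivial then $\Aut_{B,\QQ}(S_t)$ is connected, by Theorem \ref{formula}(2). Otherwise it equals $N(S_t)\rtimes\mu(S_t)$. The first factor is locally constant, as we just saw. The second is constant by Proposition \ref{openclosed}, since $\mu(S_t)\subset\mu(J(S_t))$. The action of $\mu(S_t)$ on $\Lam$ is continuous in $t$, hence locally constant too.

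Finally, $\mu(J(S_t))=1$ if the monodromy is trivial, which includes the non-K\"ahler case. It is also trivial if $p_g>0$, by \eqref{W0}. \qed

\section{Families with fixed Jacobian}

\subsection{Moving a multiple fibre off a nodal fibre}
That singular multiple fibres can be split is due to Moishezon \cite{Moi77}; see also \cite[Ch.\ I, \S7]{FM94}. We need the Jacobian to stay fixed, so we give an explicit model.

\begin{prop}\label{model}
Let $J\ra B$ have a section and fibres of type $\I_{k_j}$, $k_j\geq1$, over points $v_1,\dots,v_l$, and let $m\geq2$. There is a family $S_t$ over a disc, with $J(S_t)=J$, which coincides with the constant family $J$ outside small discs around the $v_j$. Over the $j$-th disc, $S_0$ has one singular fibre, of type ${}_m\I_{k_j}$. For $t\neq0$, the surface $S_t$ has two, of types $\I_{k_j}$ and ${}_m\I_0$.
\end{prop}

\begin{proof}
We treat one point, near which $J=\CC^*/z^{k\ZZ}$. Put $\zeta=e^{2\pi\sqrt{-1}/m}$ and
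\[
\lambda_i(s,t):=t-\zeta^{-\lfloor i/k\rfloor}s,\qquad i\in\ZZ/mk,\quad |s|,|t|<1/8 .
\]
Glue the threefolds $Y_i=\{x_iy_i=\lambda_i(s,t),\ |x_i|,|y_i|<2\}$ by $y_ix_{i+1}=1$ along $1/2<|y_i|<2$. The result $Y$ is a proper family of curves over the $(s,t)$-bidisc. Since $(x_i,y_i,t)$ are coordinates on $Y_i$, the space $Y$ is smooth and $t$ is a submersion.

If exactly $n\geq1$ of the $\lambda_i$ vanish, the fibre is a cycle of rational curves with $n$ nodes. If none vanishes, then $x_i=\lambda_ix_{i+1}$, so the fibre is $\CC^*/q^\ZZ$ with
\[
q=\prod_i\lambda_i=z^k,\qquad z:=t^m-s^m .
\]

As $\lambda_{i+k}(\zeta s,t)=\lambda_i(s,t)$, there is an automorphism $\rho$ of order $m$ sending $(x,y,s,t)\in Y_i$ to $(x,y,\zeta s,t)\in Y_{i+k}$. The group $\langle\rho\rangle$ acts freely. Indeed, fixed points could only occur for $s=0$. There $\rho$ is translation by $t^k$ on $\CC^*/t^{mk\ZZ}$ if $t\neq0$, and it rotates the cycle of $mk$ curves by $k$ steps if $t=0$.

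So $(z,t)\colon Y/\rho\ra\CC^2$ is a smooth family of elliptic fibrations, parametrized by $t$. For $t=0$ there is a fibre ${}_m\I_k$ over $z=0$. For $t\neq0$ there is a fibre $\I_k$ over $z=0$ and a fibre ${}_m\I_0$ over $z=t^m$. All other fibres are smooth.

Restrict to $|z|<2r$ and $|t|^m<r$, with $r$ small. The action $(x_i,y_i)\mapsto(wx_i,w^{-1}y_i)$ of $\CC^*$ commutes with $\rho$. Over the region $r<|z|<2r$ it makes $Y/\rho$ a torsor under $J$. This region is Stein and has the homotopy type of a circle, so the exponential sequence of $J$ shows that the torsor is trivial. We use a trivialization to glue $Y/\rho$ to the constant family $J$ over the complement of $|z|\leq r$. The Jacobian of each $S_t$ agrees with $J$ outside finitely many fibres, so it is $J$.
\end{proof}

We may also perform logarithmic transformations, independent of $t$, at smooth fibres outside the discs. In the next two subsections we add three double fibres in this way, so that all $S_t$ are properly elliptic. They are K\"ahler since $\chi>0$.

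We shall use the following consequence of \eqref{W0} and Lemma \ref{linear}(i). If $\chi(J)>0$ and $\mu(J)\neq1$, then $J$ is an extremal rational surface with no fibre $\I_k$, $k\geq3$. By the list in \cite{MP86}, such a surface satisfies:
\begin{equation}\label{list}
\text{$J$ has an additive fibre, and it has a fibre $\I_2$ only in case (b).}
\end{equation}

\subsection{Case (a)}\label{ss:a}
Here $\mu(J)=1$ by \eqref{list}. Apply Proposition \ref{model} to all singular fibres, with $m$ the exponent of $\MW(J)_\tor$. By Theorem \ref{formula}(1),
\[
\Aut_{B,\QQ}(S_0)=\MW(J)_\tor\neq0,\qquad\Aut_{B,\QQ}(S_t)=N(J)\quad(t\neq0).
\]
But $N(J)=0$. Indeed, the zero section has self-intersection $-\chi<0$, so numerically trivial automorphisms of $J$ preserve it.

\subsection{Case (b)}\label{ss:b}
By \cite{MP86}, $\MW(J)$ is $\ZZ/2$ for $X_{321}$ and $(\ZZ/2)^2$ for $X_{222}$. It injects into the component group of the additive fibre by Lemma \ref{shift}, and the two groups have the same order. Inversion fixes all simple components, hence all components, and $W=0$. So $\mu(J)=\{\pm1\}$.

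Apply Proposition \ref{model} with $m=2$ to all fibres of type $\I_2$. Then $N(S_t)=0$ for all $t$, because of the additive fibre.

Fix $t\neq0$. All multiple fibres of $S_t$ have type ${}_2\I_0$. So Proposition \ref{mu}, with $A=\frac12\Lam/\Lam$, says that $-1\in\mu(S_t)$ if and only if $\sum\xi_w=0$ in $A_\Pi$. This group is dual to $A^\Pi=\MW(J)\neq0$. Adding one more double fibre to the family if necessary, we make the sum non-zero. Then $\Aut_{B,\QQ}(S_t)$ is trivial.

All local classes of $S_0$ are killed by $2$, hence so is its global class. Thus $S_0$ has an automorphism over $B$ with linear part $-1$. After composing it with a translation, we may assume that it preserves the components of the additive fibre. This is the only reducible non-multiple fibre. So $\Aut_{B,\QQ}(S_0)=\ZZ/2$ by Lemma \ref{linear}(iii).

\subsection{Case (c)}\label{ss:c}
We first find $g\in\Aut_\QQ(J)$ of finite order which preserves the zero section and acts non-trivially on $B$.

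If $\chi=0$, then $b\leq1$, and $J$ is $\PP^1\times E$ or $(\CC\times E)/\pi_1(B)$. We take a rotation of finite order of $\PP^1$, respectively the translation of $\CC$ by a lift of a non-zero torsion point of $B$.

If $\chi>0$, then $J$ is rational by Lemma \ref{base}. The image of $\Aut_\QQ(J)$ in $\Aut(\PP^1)$ is a non-trivial algebraic group. It preserves the set of critical values, which has at least two elements because the monodromy is non-trivial. So it is finite or contains $\CC^*$, and it has a non-trivial element of finite order. Any lift of this element to $\Aut_\QQ(J)$ will do, since $\Aut_{B,\QQ}(J)$ is finite.

Replacing $g$ by a power, we may assume that its order is a power of a prime $p$. Let $n\geq2$ be its order on $B$. Choose a disc $D=\{|z|<1\}\subset B^*$ such that $D,gD,\dots,g^{n-1}D$ have disjoint closures. The $p$-group $\langle g^n\rangle$ acts on the group $(\ZZ/p)^2$ of $p$-torsion sections over $D$, so it fixes some $\xi\neq0$.

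For distinct points $z_1,\dots,z_{3p}$ with $|z_i|<1/2$, let $D'\ra D$ be the covering $y^p=\prod(z-z_i)$. Let a generator of $\ZZ/p$ act on $D'\times_DJ$ by a covering transformation together with translation by $\xi$. This action is free. Over $|z|>1/2$ the section $y=z^3\prod(1-z_i/z)^{1/p}$ identifies the quotient with $J$. So we can substitute the quotient for $J|_D$.

Transporting by $g^j$, we do the same over each $g^jD$, with independent choices of the points. We obtain a family $S_t$ with Jacobian $J$ over a connected product of configuration spaces. Each member has $3pn$ multiple fibres, all of type ${}_p\I_0$, so $\nu$ is constant and $S_t$ is properly elliptic. It is projective, because the $p$-torsion points of $J$ glue to a multisection.

If the same points are chosen in all $n$ discs, then $g$ acts on $S_t$, because $g^n$ commutes with translation by $\xi$. This action has finite order and induces $g$ on the Jacobian. It is trivial on $H^*(B,R^1f_*\QQ)$, since the Leray spectral sequence of $J$ degenerates. So it is numerically trivial by Lemma \ref{leray}(ii).

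For every $t$, the image of $\Aut_\QQ(S_t)$ in $\Aut(B)$ preserves the set of $3pn\geq12$ chosen points. So it is finite, and it is trivial for general $t$. We have just seen that it is non-trivial for special $t$. Since $\pi_0\Aut_{B,\QQ}(S_t)$ is finite and constant by Theorem \ref{main}(3), the order of $\pi_0\Aut_\QQ(S_t)$ is not constant.

\subsection{Proof of Theorem \ref{fixedJ}}
Assume that neither (a) nor (b) holds. If $J$ has no fibre $\I_k$ with $k\geq2$, then $\nu$ is constant by Lemma \ref{split}, and Theorem \ref{main}(3) applies. If it has such a fibre, then $\chi>0$, and $\mu(J)=1$ by Lemma \ref{linear}(i) and \eqref{list}. Moreover $N(S_t)=0$, since there is an additive fibre or no torsion. So $\Aut_{B,\QQ}(S_t)$ is trivial for all $t$. Together with \S\ref{ss:a} and \S\ref{ss:b}, this proves (1).

If (c) fails, then $\Aut_\QQ(S)=\Aut_{B,\QQ}(S)$ for every $S$ with Jacobian $J$. For non-trivial monodromy this is Lemma \ref{base}, and for trivial monodromy we have $b\geq2$. So (2) and (3) follow from Theorem \ref{main}(3) and from (1) when (c) fails, and from \S\ref{ss:c} when it holds. \qed

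\section{Remarks on the non-algebraic K\"ahler surfaces}

If $p_g>0$, twisting $S$ by a very general class in $H^1(B,\sL)$ gives a non-algebraic surface with the same Jacobian and the same fibres \cite[Ch.\ I, \S\S5--6]{FM94}. The following was known for squarefree $a$ (\cite[Theorem 1.1]{CLS24}, \cite[\S3]{CS26}). As in \cite{CLS24}, we start from modular surfaces.

\begin{cor}
For all $d,a\geq1$ there is a non-algebraic K\"ahler properly elliptic surface with $\Aut_\QQ(S)\cong\ZZ/d\oplus\ZZ/da$.
\end{cor}

\begin{proof}
Put $n=da$, and let $G\subset(\QQ/\ZZ)^2$ be generated by $(1/n,0)$ and $(0,1/d)$. Its pointwise stabilizer in $\mathrm{SL}(2,\ZZ)$ contains $\left(\begin{smallmatrix}1&d\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\n&1\end{smallmatrix}\right)$, so it fixes exactly $G$. For $n\geq3$ it does not contain $-1$, and it is the monodromy group of an elliptic modular surface \cite{Shi72}. For $n\leq2$ take $X_{211}$, $X_{321}$ or $X_{222}$ from \cite{MP86}. In each case we have a non-isotrivial surface with $\MW_\tor=G$.

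Pull it back by a cyclic covering of degree $12$ which is totally ramified at all critical values and at some regular value. The monodromy group does not change. The new surface $J$ has no additive fibre, and $\chi,p_g>0$. Let $S$ be the surface $S_0$ of Proposition \ref{model}, for all singular fibres and $m=2n$. By Theorem \ref{formula}(1), $S$ and all its twists have $\Aut_\QQ=G$.
\end{proof}

\begin{remark}
Theorem \ref{formula} differs from \cite[Theorem 1.3]{CS26} in two further respects.

First, non-algebraic K\"ahler elliptic bundles need not be principal. Let $B'\ra B$ be a connected unramified double covering with $b\geq2$, and let $J=(B'\times E)/\{\pm1\}$. A very general twist of $J$ is a non-algebraic bundle with $b_1=2b$, and its group $\Aut_\QQ$ is $(\ZZ/2)^2$.

Second, for $b=1$ it is not enough that a translation preserve the local invariants. Suppose that $\theta=0$ and that there are just two multiple fibres, both double and with the same invariant $\xi$, over points exchanged by a translation $g$ of order $2$. Then \eqref{cong} reads $\xi=0$, which is false. So $g$ does not lift to $\Aut_\QQ(S)$.
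\end{remark}

\end{document}
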